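\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\ft}{\mathfrak t}
\newcommand{\G}{\mathcal G}
\newcommand{\diff}{\mathrm d}
\newcommand{\del}{\partial}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Toric anti-self-dual 4-manifolds near an arbitrary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donaldson and Fine classified the germs of toric anti-self-dual conformal classes whose induced action on twistor space is free. This article classifies all germs, including those at points of an axis and at fixed points. Apart from a list of conformally flat examples, a germ corresponds to three arbitrary convergent power series in one variable, vanishing at the origin and unique up to explicit rescalings and conjugations.

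The action is surface-orthogonal exactly when the first series is zero. In every case the metric is recovered from the series by a convergent iteration, with no uniformisation problem to solve.
\end{abstract}

\maketitle

\section{Introduction and overview}

A \emph{toric germ} is the germ at a point $p$ of an oriented anti-self-dual Riemannian conformal 4-manifold $M$, together with a two-dimensional abelian algebra $\ft$ of conformal Killing fields. Its \emph{rank} is the dimension of the orbit through $p$. Donaldson and Fine \cite{DF} classified the toric germs of rank two for which the complexified action on twistor space is free. Their invariants, an involution $\tau$ and an odd function $\phi$, record how an orbit which leaves the twistor line of $p$ returns to it. When the action is not free these invariants are not defined.

The main result here (Theorem \ref{main}) is a classification with no hypothesis on the action or on the point. Leaving aside some conformally flat germs, which are listed separately, the data is a triple $(a,b,c)$ of convergent power series in one variable without constant term, where
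\begin{itemize}
\item the coefficients are complex in rank two;
\item the coefficients are real in ranks one and zero.
\end{itemize}
Every triple occurs, and the only ambiguity comes from the choice of a frame at $p$. In rank two, the germs of \cite{DF} are those with $b'(0)\neq0$. The hypercomplex germs set aside there are those with $b\equiv0$, and every intermediate order of vanishing is possible.

In rank two the orbits on twistor space are governed by a planar vector field, which has a zero when the action is not free. It may have no first integral, so there is no orbit space to work with. We use instead a natural flow on the manifold of parametrised twistor lines. Its integral curves sweep out coordinates in which the action has a normal form, and convergence comes from the theory of ordinary differential equations. In ranks one and zero the action can be linearised over each half of the twistor line, and it is the gluing of the two halves which is put in normal form.

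Several parts of the subject are already well understood. Joyce \cite{Joy} described the surface-orthogonal solutions, and Calderbank--Pedersen \cite{CP2} and Fine \cite{Fin} the Einstein ones. Calderbank, in part with Mason, reduced the general equations in rank two to a non-linear system on a surface together with a linear one \cite{Cal}. Hypercomplex metrics with two commuting triholomorphic fields appear in \cite{CP1}. Fujiki \cite{Fuj} and Wright \cite{Wri} proved that compact toric anti-self-dual manifolds and orbifolds of positive Euler characteristic come from Joyce's construction. Bor\'owka and Calderbank \cite{Bor,BC} describe a circle action near a fixed surface in terms of data on that surface. Our rank one case can be seen as an explicit version of their result in the presence of a second symmetry, so the main novelty lies in ranks two and zero. The normal form in rank two is of Li\'enard type. The idea of obtaining such forms from the deformations of a rational curve is due to Loray \cite{Lor}, in the setting of foliations.

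We find that Joyce's condition is $a\equiv0$ in all three ranks (Proposition \ref{orthogonal}). In particular a fixed point does not force it, so the theorems of Fujiki and Wright have no local counterpart. Section \ref{formulae} recovers the metric from $(a,b,c)$. For general $\tau$ the formulae of \cite{DF} require a family of Riemann spheres to be uniformised. Theorem \ref{metric} replaces this step by a geometric series of contour integrals, and applies whether or not the action is free.

\section{Review of twistor spaces}

\subsection{The correspondence}

We use the twistor correspondence \cite{Pen,AHS} in the following form. Germs $(M,p)$ of oriented anti-self-dual conformal structures are equivalent to germs of complex three-folds $Z$ along a rational curve $L$ with normal bundle $\nu_L\cong\mathcal O(1)\oplus\mathcal O(1)$, equipped with a free anti-holomorphic involution $\gamma$ preserving $L$. Isomorphisms on the two sides correspond. By Kodaira's theorem \cite{Kod}, the deformations $L'$ of $L$ form a complex four-fold $M^\C$ with tangent spaces $H^0(\nu_{L'})$. The $\gamma$-invariant lines form $M$, and a complex tangent vector is null when the corresponding section has a zero.

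Conformal Killing fields correspond to holomorphic vector fields on $Z$ whose real flows commute with $\gamma$. In particular they are real analytic, as is the conformal structure. We use the same letter for a field and its lift, and extend the lift complex linearly to $\ft_\C=\ft\otimes\C$. Then
\begin{equation}\label{reality}
\gamma(\exp(v)\cdot x)=\exp(\bar v)\cdot\gamma(x),\qquad v\in\ft_\C .
\end{equation}

The twistor space $Z_0$ of flat $\C^2$ is the total space of $\mathcal O(1)\oplus\mathcal O(1)$. Over $\lambda\neq\infty$ it has coordinates $(\lambda,\mu_1,\mu_2)$ in which the line of the point $(z_1,z_2)$ and the real structure are
\begin{equation}\label{flat}
\begin{gathered}
\mu_1=z_1+\lambda\bar z_2,\qquad \mu_2=z_2-\lambda\bar z_1,\\
\gamma_0(\lambda,\mu_1,\mu_2)=(-1/\bar\lambda,\,-\bar\mu_2/\bar\lambda,\,\bar\mu_1/\bar\lambda).
\end{gathered}
\end{equation}
In general $\nu_L$ is the twistor space of the flat space $T_pM$. So a \emph{frame}, meaning an oriented conformal linear isomorphism $T_pM\to\C^2$, is the same as a real isomorphism of vector bundles $\nu_L\to Z_0$. Under it the normal component along $L$ of a conformal Killing field $X$ is the section \eqref{flat} given by $X(p)$. If $X(p)=0$, then $X$ acts on $\nu_L$ by the lift of its linear part.

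\subsection{Gluing two hemispheres}

Let $\Delta=\{|\lambda|\le1,\ \mu_1=\mu_2=0\}\subset\C^3$ and let $S$ be its boundary circle. A frame gives a coordinate $\lambda$ on $L$. A \emph{chart} will mean the germ of a biholomorphism $\Psi$, from a neighbourhood in $Z$ of $\{|\lambda|\le1\}\subset L$ to a neighbourhood of $\Delta$, which takes $L$ to the $\lambda$-axis and induces the frame on normal bundles. A \emph{gluing map} is the germ along $S$ of an anti-holomorphic involution $\sigma$ of $\C^3$ which preserves the $\lambda$-axis and induces $\gamma_0$ on its normal bundle.

\begin{lemma}\label{gluing}
The rule $\sigma=\Psi\gamma\Psi^{-1}$ is a bijection from isomorphism classes of anti-self-dual germs with a frame and a chart to gluing maps. Conformal Killing fields correspond to holomorphic vector fields near $\Delta$ whose real flows commute with $\sigma$.
\end{lemma}

\begin{proof}
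Given $\sigma$, put $\varrho=\log|\lambda|-\log|\lambda\circ\sigma|$. Then $\varrho\circ\sigma=-\varrho$, and $\varrho=2\log|\lambda|$ on the axis. So $\{\varrho=0\}$ is a real hypersurface through $S$ whose sides are exchanged by $\sigma$. Take a thin neighbourhood of $\Delta$ and discard the part where $\varrho>0$. This leaves a manifold with boundary $N$, and after shrinking the boundary we may assume that $\sigma$ preserves it. Glue $N$ to its complex conjugate $\bar N$ by $\sigma$. The result is a Hausdorff complex manifold $Z$, with a real structure exchanging the two pieces. It contains the rational curve $L=\Delta\cup\bar\Delta$, whose normal bundle is glued by $\gamma_0$ and so is $Z_0$.

If $\sigma$ came from a twistor space with a chart, then $\Psi$ and $\Psi\gamma$ identify that twistor space with $Z$ near $L$. A vector field on $N$ and its copy on $\bar N$ fit together exactly when the real flow commutes with $\sigma$.
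\end{proof}

Three changes of frame will be needed. Write $C$ for complex conjugation on $\C^3$. By \eqref{flat}, the lifts to $Z_0$ are as follows, where $|\alpha|=|\beta|\neq0$:
\begin{equation}\label{lifts}
\begin{aligned}
(\alpha z_1,\beta z_2)&\quad\text{lifts to}\quad(\alpha\lambda/\bar\beta,\ \alpha\mu_1,\ \beta\mu_2),\\
(z_2,-z_1)&\quad\text{lifts to}\quad(\lambda,\ \mu_2,\ -\mu_1),\\
(\bar z_1,\bar z_2)&\quad\text{lifts to}\quad C\gamma_0 .
\end{aligned}
\end{equation}
In the first two cases, composing $\Psi$ with the lift gives a chart for the new frame. This conjugates $\sigma$ by a map which commutes with $\gamma_0$. In the third case $C\Psi\gamma$ is a chart for the new frame, with gluing map $C\sigma C$. By \eqref{reality}, the formula for $\bar v$ in this chart is the formula for $v$ in the old chart with its coefficients conjugated.

\section{Twistor spaces with two commuting symmetries}

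An isomorphism of toric germs is an orientation-preserving conformal map which matches the base points and the algebras. No basis of $\ft$ is fixed.

\subsection{Isotropy at the base point}\label{isotropy}

Call a toric germ \emph{ordinary} if each $X\in\ft$ which vanishes at $p$ is Killing for some metric in the conformal class near $p$, and \emph{exceptional} otherwise. Germs of rank two are ordinary, as are the germs of actions of a compact torus. The exceptional germs are controlled by the following result.

\begin{theorem}[Frances {\cite[Theorem 1.2]{Fra}}]
Let $X$ be a conformal Killing field on a Riemannian manifold of dimension at least three, with $X(p)=0$. Then near $p$ either $X$ is Killing for a metric in the conformal class, or the manifold is conformally flat.
\end{theorem}

\begin{proposition}\label{exceptional}
The exceptional germs are the germs at $\infty$ of $\R^4\cup\{\infty\}$, where $\ft$ is a two-dimensional abelian algebra of infinitesimal similarities of $\R^4$ which does not consist of rotations about a point. Two are isomorphic if and only if their algebras are conjugate by an orientation-preserving similarity.
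\end{proposition}

\begin{proof}
Let $X\in\ft$ vanish at $p$ and be Killing for no metric in the class. By the theorems of Frances and Liouville we may take $M=\R^4\cup\{\infty\}$ and $p=\infty$, with $X(x)=\kappa x+Ax+e$ and $A$ skew. If $\kappa\ne0$, then $X$ has one zero in $\R^4$. If $\kappa=0$ it has none, since a rotation is Killing for a round metric. So $\infty$ is an isolated zero of $X$, and every field commuting with $X$ vanishes there. Thus $\ft$ consists of similarities, and not only of rotations.

Conversely, suppose an algebra of similarities gives an ordinary germ. As explained just below, it then has a basis with periodic flows. So it generates a compact group, which consists of rotations about a point. The last assertion is Liouville's theorem again.
\end{proof}

Now consider an ordinary germ. A field in $\ft$ which vanishes at $p$ is linearised by a Riemannian exponential map. So its linear part is skew and determines the field. In rank one the linear part annihilates the tangent line of the orbit, because $\ft$ is abelian. In rank zero the linear parts form a Cartan subalgebra of $\mathfrak{so}(4)$. Hence there are frames of the following kind, which we call \emph{adapted}.
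\begin{itemize}
\item In rank two, the orbit is tangent to the $z_2$-axis.
\item In rank one, $\ft$ has a basis $X_1,X_2$, where $X_1$ vanishes at $p$ with linear part $(iz_1,0)$, and $X_2(p)=(0,i)$.
\item In rank zero, $\ft$ has a basis $X_1,X_2$ with linear parts $(iz_1,0)$ and $(0,iz_2)$.
\end{itemize}
Those $X_j$ which vanish at $p$ have $2\pi$-periodic flows. The frame determines the basis, except that in rank one $X_2$ may be replaced by $X_2+\kappa X_1$. An ordinary germ with an adapted frame will be called a \emph{framed germ}.

\subsection{Producing the holomorphic data in rank two}

Take a framed germ of rank two. Let $U\in\ft_\C$ be the element with $U(p)=\del/\del z_2$, and put $V=\bar U$. By \eqref{flat}, the normal components of $U$ and $V$ along $L$ are $\del_{\mu_2}$ and $\lambda\del_{\mu_1}$.

\begin{proposition}\label{normal2}
There is a unique chart in which
\begin{equation}\label{UV}
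U=\del_{\mu_2},\qquad
V=\bigl(\lambda-a(\mu_1)\bigr)\del_{\mu_1}+b'(\mu_1)\,\del_\lambda+c(\mu_1)\,\del_{\mu_2}
\end{equation}
for some holomorphic germs $a,b,c$ vanishing at $0$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the space of parametrised twistor lines $f\colon\P^1\to Z$. It is a principal $\mathrm{PSL}(2,\C)$-bundle over $M^\C$, with $T_f\mathcal P=H^0(f^*TZ)$. Let $f_0$ be the parametrisation of $L$ given by the frame. Write $f'=f_*\del_\lambda$, which is a holomorphic section of $f^*TZ$ over all of $\P^1$.

The section $f_0'\wedge U\wedge V$ has a simple zero at $\lambda=0$. So for $f$ near $f_0$ the section $f'\wedge U\wedge V$ has a single zero $\mathsf a(f)$ near $0$. At this point $f'$ and $U$ are independent, and therefore $V=\mathsf b(f)f'+\mathsf c(f)U$ there. The functions $\mathsf a,\mathsf b,\mathsf c$ are holomorphic near $f_0$, and $\mathsf a(f_0)=\mathsf c(f_0)=0$. Define
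\[
\xi(f)=\frac{V\circ f-\mathsf b(f)\,f'-\mathsf c(f)\,U\circ f}{\lambda-\mathsf a(f)} .
\]
The numerator is a global section of $f^*TZ$ which vanishes at the only pole of $1/(\lambda-\mathsf a(f))$. Hence $\xi(f)\in H^0(f^*TZ)$, and $\xi$ is a holomorphic vector field on $\mathcal P$ near $f_0$.

Let $f_y$ be its integral curve through $f_0$, and consider the map
\[
(\lambda,\mu_1,\mu_2)\longmapsto\exp(\mu_2U)\cdot f_{\mu_1}(\lambda).
\]
It restricts to $f_0$ on $\Delta$. There its derivatives in $\mu_1$ and $\mu_2$ are $\xi(f_0)$ and $U$, whose normal components are $\del_{\mu_1}$ and $\del_{\mu_2}$. So it is the inverse of a chart, in which $U=\del_{\mu_2}$. Put
\[
a(y)=\mathsf a(f_y),\qquad b(y)=\int_0^y\mathsf b(f_s)\,\diff s,\qquad c(y)=\mathsf c(f_y).
\]
The equation $\del_yf_y=\xi(f_y)$ is the formula for $V$ on $\mu_2=0$. It then holds everywhere, because $[U,V]=0$.

For uniqueness, let $\Psi$ be any chart in which \eqref{UV} holds. Using one fixed chart on the target, expand $F(\lambda,y)=\Psi^{-1}(\lambda,y,0)=\sum F_n(\lambda)y^n$, so that $F_0=(\lambda,0,0)$. Then
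\[
(\lambda-a(y))\,\del_yF+b'(y)\,\del_\lambda F+c(y)\,U(F)=V(F).
\]
Write $a_n,\beta_n,c_n$ for the coefficients of $a,b',c$. The constant term in $y$ is $\lambda F_1+\beta_0F_0'=V(F_0)$, which determines $\beta_0$ and then $F_1$. For $n\ge1$ the coefficient of $y^n$ expresses
\[
(n+1)\lambda F_{n+1}-a_nF_1+\beta_nF_0'+c_nU(F_0)
\]
in terms of $F_0,\dots,F_n$ and the $a_j,\beta_j,c_j$ with $j<n$. At $\lambda=0$ the vectors $F_1,F_0',U(F_0)$ form a basis. This determines $a_n,\beta_n,c_n$, and then $F_{n+1}$. Thus $F$ is unique, and so is $\Psi^{-1}=\exp(\mu_2U)\cdot F$.
\end{proof}

\subsection{Producing the twistor space in rank two}

\begin{proposition}\label{exist2}
Every triple $(a,b,c)$ of holomorphic germs vanishing at $0$ comes from exactly one framed germ of rank two, up to isomorphism.
\end{proposition}

\begin{proof}
Define commuting fields $U,V$ near $\Delta$ by \eqref{UV}, and give their span the conjugation which exchanges them. Along $S$ they are independent and transverse to the axis. So $(\lambda,v)\mapsto\exp(v)\cdot(\lambda,0,0)$ is a coordinate system near $S$. By \eqref{reality}, the only candidate for the gluing map is
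\begin{equation}\label{sigma2}
\sigma\bigl(\exp(v)\cdot(\lambda,0,0)\bigr)=\exp(\bar v)\cdot(-1/\bar\lambda,0,0).
\end{equation}
This is an anti-holomorphic involution which commutes with the real flows. The normal component of $sU+tV$ at $\lambda$ is $(\mu_1,\mu_2)=(t\lambda,s)$. It is sent to that of $\bar sV+\bar tU$ at $-1/\bar\lambda$, which is $(-\bar s/\bar\lambda,\bar t)$. This agrees with $\gamma_0$, so $\sigma$ is a gluing map.

Lemma \ref{gluing} now gives a toric germ. The normal components of $U$ and $V$ show that it has rank two, that the frame is adapted, and that $U(p)=\del/\del z_2$.
\end{proof}

\subsection{Axes and fixed points}

Ranks one and zero can be treated together. In the flat models $X_1$ rotates $z_1$, while $X_2$ translates or rotates $z_2$. By \eqref{flat} the first lift is $X_1=i(\lambda\del_\lambda+\mu_1\del_{\mu_1})$. The table gives the second, and defines functions $w$ and $u$ near $S$.
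\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 & X_2 & w & u\\ \hline
\text{rank one} & i(\del_{\mu_2}-\lambda\del_{\mu_1}) & \mu_2+\mu_1/\lambda & 2iu=\mu_2-\mu_1/\lambda\\
\text{rank zero} & i(\lambda\del_\lambda+\mu_2\del_{\mu_2}) & \mu_1\mu_2/\lambda & e^{2iu}=\mu_2/\mu_1
\end{array}
\]
Call these the \emph{model fields}. The function $w$ is invariant under them, and $\eta=\lambda w$ is a polynomial. In rank zero $u$ is many-valued and defined only where $\mu_1\mu_2\ne0$, but only its increments will be used. We have $w\circ\gamma_0=\bar w$ and, up to a constant, $u\circ\gamma_0=\bar u$. In rank one $(\lambda,\eta,\mu_2)$ are coordinates on $\C^3$, in which $X_1=i(\lambda\del_\lambda+\eta\del_\eta)$ and $X_2=i\del_{\mu_2}$.

\subsubsection{Linearising over a hemisphere}

\begin{lemma}\label{linear}
A framed germ of rank one or zero, with a basis $X_1,X_2$ as in Section \ref{isotropy}, has a chart in which $X_1,X_2$ are the model fields.
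\end{lemma}

\begin{proof}
Begin near the point $0\in L$, with any coordinates $(\lambda,\mu_1,\mu_2)$ in which $L$ is the axis and which induce the frame. The isotropy group of $p$ is a circle or a 2-torus fixing this point. As in Bochner's linearisation theorem, project each coordinate onto the weight space to which it belongs in the model. The group acts on $\nu_L$ as in the model, so this changes neither $\lambda|_L$ nor the 1-jets of $\mu_1,\mu_2$ along $L$. In rank zero the fields are now the model ones.

In rank one, the hypersurface $\{\mu_2=0\}$ contains $L$ near $0$, is invariant under $X_1$, and is transverse to $X_2$. Restrict $\lambda$, $\eta=\mu_1+\lambda\mu_2$ and $\mu_2$ to it, and extend them by solving $X_2\lambda=X_2\eta=0$, $X_2\mu_2=i$. The last two equations already held along $L$, so the new coordinates still induce the frame. They have the same weights, because $[X_1,X_2]=0$.

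It remains to extend these coordinates $\Psi_0$ over the hemisphere. The field $X_1$ is tangent to $L$, so $\exp(isX_1)$ is defined near $L$ for all real $s$, and it acts on $L$ by $\lambda\mapsto e^{-s}\lambda$. For large $s$ it takes the hemisphere into the domain of $\Psi_0$. The required chart is $\exp(-isX_1)\circ\Psi_0\circ\exp(isX_1)$, where the flow on the left is that of the model field.
\end{proof}

\subsubsection{The gluing map}

Let $\G$ be the group of germs along $S$ of biholomorphisms which preserve the model fields and the axis, and induce the identity on its normal bundle. Any $\Phi\in\G$ has the form
\[
\Phi^*w=h(w),\qquad \Phi^*\lambda=\lambda e^{ik(w)},\qquad \Phi^*u=u+l(w).
\]
Here $h,k,l$ are arbitrary convergent series with $h=w+O(w^2)$ and $k=O(w)$, and with $l=O(w^2)$ in rank one or $l=O(w)$ in rank zero. In rank one this is clear in the coordinates $(\lambda,w,u)$, where the fields are $i\lambda\del_\lambda$ and $\del_u$. In rank zero, expand in monomials $\lambda^j\mu_1^m\mu_2^n$ and compare weights. This shows that $\Phi$ multiplies each of $\lambda,\mu_1,\mu_2$ by a function of $w$ equal to $1$ at $w=0$, which is an equivalent statement.

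Write $\Phi=(h,K)$ with $K=(k,l)$. Composition is given by
\[
(h,K)\circ(h_1,K_1)=(h\circ h_1,\ K\circ h_1+K_1).
\]
The element $\bar\Phi=\gamma_0\Phi\gamma_0$ is $(\bar h,\bar K)$, where a bar on a series conjugates its coefficients. So the centraliser $\G_\R$ of $\gamma_0$ consists of the elements with real coefficients.

\begin{lemma}\label{coset}
The map $\Phi\mapsto\Phi\gamma_0\Phi^{-1}$ identifies $\G/\G_\R$ with the set of gluing maps which commute with the real flows of the model fields.
\end{lemma}

\begin{proof}
Only surjectivity needs proof. Such a gluing map is $\sigma=\Phi_0\gamma_0$ with $\Phi_0=(h,K)\in\G$. Since $\sigma^2=1$ we have $\bar\Phi_0\Phi_0=1$, that is, $\bar h\circ h=w$ and $\bar K\circ h=-K$. Put $\Phi_1=(\frac12(w+\bar h),\frac12\bar K)\in\G$. Then
\[
\Phi_1\Phi_0=(\tfrac12(h+w),\tfrac12K)=\bar\Phi_1 .
\]
Hence $\sigma=\Phi_1^{-1}\bar\Phi_1\gamma_0=\Phi_1^{-1}\gamma_0\Phi_1$.
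\end{proof}

\begin{lemma}\label{normal01}
Exactly one of the charts in Lemma \ref{linear} has gluing map $\Phi\gamma_0\Phi^{-1}$ with $\Phi\in\G$ of the form
\[
\Phi^*\lambda=\lambda\,q(w),\qquad\Phi^*\eta=\eta,\qquad
\Phi^*\mu_2=\begin{cases}\mu_2+m(w)&\text{in rank one},\\ \mu_2\,e^{m(w)}&\text{in rank zero},\end{cases}
\]
where $q=1+O(w^2)$ and $m$ has real coefficients. The series $q$ and $m$ are unique.
\end{lemma}

\begin{proof}
First fix the chart, and let $\Phi=(h,k,l)$ represent its coset. We have $\Phi^*\eta=\lambda he^{ik}$. Split the coefficients of $\log(he^{ik}/w)$ into real and imaginary parts. This shows that $he^{ik}=h_1e^{ik_1}$ for unique real series $h_1=w+O(w^2)$ and $k_1=O(w)$. The elements of $\Phi\,\G_\R$ which fix $\eta$ are therefore the $\Phi\circ(h_1,k_1,l_1)^{-1}$ with $l_1$ real. They differ from one another by right composition with the real elements $(w,0,l_2)$.

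Each of them acts on $\mu_2$ as in the statement, for some complex series $m$, which is $O(w^2)$ in rank one and $O(w)$ in rank zero. Composing with $(w,0,l_2)$ adds $il_2$ to $m$. So the coset contains exactly one element which fixes $\eta$ and has $m$ real. For this element $\Phi^*\lambda=\lambda q(w)$ with $q(0)=1$.

Now vary the chart. Two charts differ by an element of $\G$ which extends over $\Delta$, and this acts on $\Phi$ by left composition. The function $\lambda w^n$ is holomorphic along $\Delta$ only for $n\le1$, while $w^n$, $\eta w^n$ and $\mu_2w^n$ are so only for $n=0$. By uniqueness of Laurent expansions, the elements which extend are exactly
\[
\lambda\mapsto\lambda+d\eta,\qquad\eta\mapsto\eta,\qquad\mu_2\mapsto\mu_2\qquad(d\in\C).
\]
Left composition with this map preserves $\Phi^*\eta$ and $\Phi^*\mu_2$, and replaces $q$ by $q+dw$. Exactly one value of $d$ removes the linear term of $q$.
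\end{proof}

In rank one there is still the choice of $X_2$.

\begin{lemma}\label{generator}
In rank one there is exactly one choice of $X_2$ for which $m=O(w^3)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the normal form for $X_2$, and let $\kappa\in\R$. Let $E$ and $E_0$ be the maps which fix $\mu_2$ and multiply the pair $(\lambda,\eta)$ by $e^{-\kappa\mu_2}$ and $e^{-i\kappa u}$ respectively. Both carry $X_1$ and $X_2+\kappa X_1$ to the model fields. The first is a change of chart, and the second commutes with $\gamma_0$. So the coset belonging to $X_2+\kappa X_1$ in the new chart is that of $\Phi_\kappa=E\Phi E_0^{-1}$. Since $\mu_2=w/2+iu$,
\[
\Phi_\kappa^*\eta=\lambda\tilde w,\qquad\Phi_\kappa^*\mu_2=w/2+m(w)+iu,
\qquad\text{where }\tilde w=we^{-\kappa(w/2+m(w))}.
\]
Compose on the right with the inverse of the real element $(\tilde w,0,0)$. The result fixes $\eta$, and its series $\tilde m$ is the real series defined by $\tilde w/2+\tilde m(\tilde w)=w/2+m(w)$. The quadratic coefficient of $\tilde m$ exceeds that of $m$ by $\kappa/4$, so it vanishes for exactly one $\kappa$.
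\end{proof}

With this choice, the normal form can be written
\begin{equation}\label{Phi}
\begin{gathered}
\Phi^*\lambda=\lambda\bigl(1+w\,b(w)+iw\,a(w)\bigr),\qquad\Phi^*\eta=\eta,\\
\Phi^*\mu_2=\begin{cases}\mu_2+w^2c(w)&\text{in rank one},\\ \mu_2\,e^{c(w)}&\text{in rank zero},\end{cases}
\end{gathered}
\end{equation}
where $a,b,c$ are real convergent series without constant term. Conversely, any such triple defines an element $\Phi\in\G$, and so a toric germ by Lemma \ref{gluing}. The behaviour of the model fields along the axis shows that the germ has the stated rank and that its frame is adapted. Its isotropy group is compact, so it is ordinary.

\subsection{The classification}

It remains to record how the triple depends on the adapted frame. In each case, the changes of chart described after \eqref{lifts} take a normal form to a normal form, so the new triple can be read off by substitution.

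In rank two, the changes of adapted frame are generated by $(\alpha z_1,\beta z_2)$ and $(\bar z_1,\bar z_2)$. The first replaces $U,V$ by $U/\beta,V/\bar\beta$, and the second exchanges $U$ and $V$. Substituting in \eqref{UV} gives
\begin{equation}\label{act2}
(a,b,c)(y)\mapsto\Bigl(\frac{\alpha}{\bar\beta}\,a,\ \frac{\alpha^2}{\bar\beta^2}\,b,\ \frac{\beta}{\bar\beta}\,c\Bigr)(y/\alpha),
\qquad(a,b,c)\mapsto(\bar a,\bar b,\bar c),
\end{equation}
where $|\alpha|=|\beta|\neq0$.

In the other ranks the isotropy group acts by automorphisms of the germ, so it does not alter the triple. The change $(\bar z_1,\bar z_2)$ reverses $X_1$ and $X_2$, and replaces $\Phi$ by $C\Phi C$. This changes the sign of $a$. In rank one the remaining generators are the scalars $t\in\R^*$, which multiply $w$ by $t$. So the action is generated by
\begin{equation}\label{act1}
(a,b,c)(w)\mapsto t^{-1}(a,b,c)(w/t),\qquad(a,b,c)\mapsto(-a,b,c).
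\end{equation}
In rank zero the remaining generators are the positive scalars, which multiply $w$ by their squares, and $(z_2,-z_1)$, which changes the sign of $w$. Since $\Phi^*\mu_1=\mu_1e^{-c(w)}$, the action is generated by
\begin{equation}\label{act0}
(a,b,c)(w)\mapsto(t^{-1}a,\ t^{-1}b,\ \sgn(t)\,c)(w/t),\qquad(a,b,c)\mapsto(-a,b,c),
\end{equation}
again with $t\in\R^*$.

In all three ranks the normalising chart is unique, so a framed germ has no non-trivial automorphisms. Collecting Propositions \ref{exceptional}--\ref{exist2} and Lemmas \ref{linear}--\ref{generator}, we have proved the following.

\begin{theorem}\label{main}
Every toric germ is either one of the conformally flat germs of Proposition \ref{exceptional}, or is ordinary.

The isomorphism classes of framed germs of a given rank are in one-to-one correspondence with the triples $(a,b,c)$ of convergent power series in one variable without constant term. In rank two the coefficients are complex, and the twistor space is given by \eqref{UV} and \eqref{sigma2}. In ranks one and zero they are real, and the gluing map is $\Phi\gamma_0\Phi^{-1}$ with $\Phi$ as in \eqref{Phi}.

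Two triples define isomorphic toric germs of rank two, one or zero if and only if they are related by the group generated by \eqref{act2}, \eqref{act1} or \eqref{act0} respectively.
\end{theorem}

\subsection{Comparison with the free case}

In the chart \eqref{UV}, the set where $U$ and $V$ are dependent is
\[
\Sigma=\{\lambda=a(\mu_1),\ b'(\mu_1)=0\}.
\]
So the action is free along $L$ exactly when $b'(0)\ne0$. In that case the solution of
\begin{equation}\label{lienard}
\dot y=\lambda-a(y),\qquad\dot\lambda=b'(y)
\end{equation}
which starts at $y=0$ with $\lambda$ small returns to $y=0$ after a small complex time $T$. The data of \cite{DF} consists of the return map $\tau$ and the function $\phi=TV-\bigl(\int_0^Tc(y)\,\diff t\bigr)U$.

The set $\Sigma$ is a surface exactly when $b\equiv0$. By \cite[Proposition 3.1]{DF}, this happens if and only if $M$ has a compatible hypercomplex structure for which $\ft$ is triholomorphic. In all other cases $\Sigma$ is a curve meeting $L$. The system \eqref{lienard} then has an isolated zero, whose linear part has the arbitrary trace $-a'(0)$ and determinant $-b''(0)$. When the ratio of its eigenvalues is irrational, there is no non-constant holomorphic first integral.

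\subsection{Surface-orthogonal actions}

A toric germ is \emph{surface-orthogonal} if the distribution orthogonal to the two-dimensional orbits is integrable.

\begin{proposition}\label{orthogonal}
An ordinary germ of any rank is surface-orthogonal if and only if $a\equiv0$.
\end{proposition}

\begin{proof}
Let $R$ be the map $(z_1,-z_2)$ in rank two, and $(\bar z_1,\bar z_2)$ otherwise. Changing the frame by $R$ sends $(a,b,c)$ to $(-a,b,c)$ and reverses the distinguished generators. So $a\equiv0$ if and only if the germ has an automorphism $\iota$ with derivative $R$.

Suppose $\iota$ exists. It acts as $-1$ on $\ft$, and $\iota^2=1$ because $\iota^2$ preserves the frame. Its fixed set is a surface tangent to the fixed plane of $R$. Along this surface the orbits are tangent to the $(-1)$-eigenspaces of $\diff\iota$, so they are orthogonal to it. The surface contains points with two-dimensional orbits, as one sees by leaving $p$ in a generic tangent direction. Near these points its translates integrate the orthogonal distribution. By analyticity the distribution is integrable everywhere.

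Conversely, suppose the germ is surface-orthogonal. Choose an invariant metric in the class, by averaging in rank zero and otherwise by giving a non-vanishing element of $\ft$ constant length. Exponentiate the normal space of the orbit at $p$, and then apply the flows of the non-vanishing generators. This gives coordinates $(z_1,z_2)$, tangent to the frame, in which $\ft$ acts by the Euclidean translations and rotations of the flat model.

The orthogonal distribution is a flat connection over an open plane, half-plane or quadrant near the origin. It differs from the Euclidean one by a closed $\ft$-valued 1-form $\omega$. A geodesic orthogonal to one orbit is orthogonal to every orbit it meets, so $\omega$ annihilates the radial vector field. Being closed, $\omega$ is invariant under dilations. But its pull-backs under $z\mapsto\varepsilon z$ tend to zero with $\varepsilon$, since the rescaled metrics tend to the Euclidean metric. So $\omega=0$. Now $R$ preserves each orbit and the orthogonal distribution, and acts as $-1$ on $\ft$. It is therefore an isometry.
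\end{proof}

For example, $\Phi(\lambda,\mu_1,\mu_2)=(\lambda+i\mu_1^2\mu_2^2/\lambda,\ \mu_1,\ \mu_2)$ has $a(w)=w$. It defines an anti-self-dual structure on a ball which is invariant under the standard 2-torus and is not surface-orthogonal.

\section{Formulae for the metric}\label{formulae}

For a function $f$ with values in $\C$ or $\ft_\C$, write $f^*(z)=\overline{f(-1/\bar z)}$. Contour integrals are taken round the unit circle unless stated otherwise.

\subsection{The real lines in rank two}

For small $r\in\C$ and $|z|>1/4$, define $G_r(z)\in\C$ and $H_r(z)\in\ft_\C$ by
\begin{equation}\label{loewner}
\frac{\del G_r}{\del r}=\frac{b'(r)}{G_r-a(r)},\qquad
\frac{\del H_r}{\del r}=\frac{V-c(r)U}{G_r-a(r)},\qquad G_0(z)=z,\quad H_0=0.
\end{equation}
The first of these is the chordal Loewner equation in complex time. The functions $G_r(z)-z$ and $H_r(z)$ are holomorphic in $(r,z)$, vanish at $z=\infty$, and are uniformly $O(|r|)$. For $z$ near the unit circle,
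\begin{equation}\label{orbit}
\exp(H_r(z))\cdot(z,0,0)=(G_r(z),r,0).
\end{equation}
Indeed, by \eqref{UV} both sides follow the $r$-dependent vector field $\del_rH_r(z)$, and they agree at $r=0$.

Let $\mathcal H$ be the Banach space of bounded holomorphic $\ft_\C$-valued functions on $|z|>1/2$ which vanish at infinity. For $f\in\mathcal H$ put
\[
(T_rf)(z)=\frac1{2\pi i}\oint f^*(\zeta)\left(\frac{G_r'(\zeta)}{G_r(\zeta)-G_r(z)}-\frac1{\zeta-z}\right)\diff\zeta .
\]
The kernel is the $\zeta$-derivative of the classical Grunsky kernel $\log\frac{G_r(\zeta)-G_r(z)}{\zeta-z}$; see \cite{Pom}. It is holomorphic and $O(|r|)$ for $|z|,|\zeta|>1/3$, and it vanishes at $z=\infty$. So $T_r$ is a conjugate-linear operator on $\mathcal H$ of norm $O(|r|)$. Define
\begin{equation}\label{series}
f_r=\sum_{n\ge0}T_r^{\,n}H_r,\qquad h_r=f_r+f_r^* .
\end{equation}
The series converges geometrically for small $r$, and its sum is real analytic in $r$.

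\begin{lemma}\label{lines}
For small $(r,v)\in\C\times\ft$, the annulus $z\mapsto\exp(v+h_r(z))\cdot(z,0,0)$, with $z$ near the unit circle, lies in a real twistor line. This makes $(r,v)$ into coordinates on $M$ near $p$.
\end{lemma}

\begin{proof}
The annulus is $\sigma$-invariant, by \eqref{sigma2} and $h_r^*=h_r$. By \eqref{series}, $h_r-H_r=T_rf_r+f_r^*$. Move the contour defining $T_r$ out to $|\zeta|=3/2$ and apply Cauchy's formula to $f_r^*$. This gives
\begin{equation}\label{split}
h_r=H_r+k_r\circ G_r,\qquad
k_r(\lambda)=\frac1{2\pi i}\oint_{|\zeta|=3/2}\frac{f_r^*(\zeta)\,\diff G_r(\zeta)}{G_r(\zeta)-\lambda}.
\end{equation}
The function $k_r$ is holomorphic and $O(|r|)$ near the closed disc $D_r$ bounded by the image of the unit circle under $G_r$. By \eqref{orbit}, the annulus is the edge of the holomorphic disc
\[
\lambda\mapsto\exp(v+k_r(\lambda))\cdot(\lambda,r,0),\qquad\lambda\in D_r .
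\]
This disc and its image under $\gamma$ join to form a real deformation of $L$.

Write $v=z_2U+\bar z_2V$. To first order $h_r=rV/z-\bar rzU$. So the first-order normal displacement is \eqref{flat} with $z_1=r$, and $(r,v)$ are coordinates.
\end{proof}

\subsection{The conformal class in rank two}

Define $\ft_\C$-valued functions of $r$ by
\begin{gather*}
P=\frac1{2\pi i}\oint\frac{\del h_r}{\del r}\,\diff G_r,\qquad
Q=-\frac1{2\pi i}\oint\frac{\del h_r}{\del\bar r}\,\frac{\diff G_r}{(G_r-a(r))^2},\\
B=\frac1{2\pi i}\oint\frac{\del h_r}{\del\bar r}\,\frac{\diff G_r}{G_r-a(r)},
\end{gather*}
where $\diff G_r=G_r'(z)\,\diff z$. At $r=0$ we have $P=V$ and $Q=U$, so $P,Q$ form a basis for small $r$.

\begin{theorem}\label{metric}
Put $\Theta=\diff v+\bar B\,\diff r+B\,\diff\bar r$. The conformal class of the rank two germ with data $(a,b,c)$ is that of
\[
\diff r\,\diff\bar r+\frac{\det(\Theta,Q)\,\det(P,\Theta)}{\det(P,Q)^2}.
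\]
\end{theorem}

\begin{proof}
Fix a line $L'=D_r\cup\gamma(D_r)$, and let $o\in D_r$ be the point $\lambda=a(r)$. Differentiate \eqref{split} at fixed $z$ and put $\lambda=G_r(z)$. By \eqref{loewner},
\[
\frac{\del h_r}{\del r}=\frac{V-c(r)U+b'(r)k_r'(\lambda)}{\lambda-a(r)}+\frac{\del k_r}{\del r}(\lambda),\qquad
\frac{\del h_r}{\del\bar r}=\frac{\del k_r}{\del\bar r}(\lambda).
\]
The operation $*$ exchanges these two derivatives. So both extend meromorphically to $L'$. The first has at most a simple pole at $o$, the second at most a simple pole at $\gamma(o)$, and there are no other poles.

Let $\zeta$ be the coordinate on $L'$ with its zero at $o$, its pole at $\gamma(o)$, and $\diff\zeta=\diff\lambda$ at $o$. Cauchy's formula on $D_r$ gives
\[
\frac{\del h_r}{\del\bar r}=B-Q\zeta,\qquad\frac{\del h_r}{\del r}=\bar B+\frac P\zeta .
\]
Here the constant term of the second function is its value at $\gamma(o)$, which is conjugate to the value of the first at $o$.

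A complex tangent vector with components $(r',s',v')$ in the directions $(r,\bar r,v)$ corresponds to the normal component of
\[
v'+r'\frac{\del h_r}{\del r}+s'\frac{\del h_r}{\del\bar r}=(\theta_1+r'/\zeta)P+(\theta_2-s'\zeta)Q,
\]
where $\theta_1P+\theta_2Q$ is the value of $\Theta$ on the vector. This holds on the annulus, and hence for all $\zeta\neq0,\infty$. If $r's'+\theta_1\theta_2=0$ and $r'\theta_1\ne0$, the section vanishes at $\zeta=-r'/\theta_1$. So the null cone contains a dense subset of the non-degenerate quadric $r's'+\theta_1\theta_2=0$, and must equal it.
\end{proof}

To illustrate the formula, take $b\equiv0$. Then $G_r(z)=z$ and $T_r=0$, so that
\[
P=V-cU,\qquad Q=\frac{\bar P}{(1+|a|^2)^2},\qquad B=-\frac{a\bar P}{1+|a|^2}.
\]
Every hypercomplex germ of rank two with $\ft$ triholomorphic is therefore conformal to
\[
|\diff r|^2+\left|\frac{1+|a|^2}{1-|c|^2}\,(\diff z_2+c\,\diff\bar z_2)-a\,\diff\bar r\right|^2
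\]
for holomorphic functions $a(r)$ and $c(r)$; compare \cite{CP1}. Taking $a=0$ gives the conformal classes of the familiar semi-flat hyperk\"ahler metrics. Taking $a=r$ and $c=0$ gives that of the round cylinder $S^3\times\R$.

\subsection{The real lines near an axis or a fixed point}

Let $\Phi$ be as in \eqref{Phi}, and write $q=1+w(b+ia)$. For small $(z_1,z_2)$, let $w_0(\zeta)$ be the value of $w$ on the flat line \eqref{flat} at $\lambda=\zeta$. Then $w_0^*=w_0$, and $\zeta w_0$ is a polynomial.

Work in the Banach algebra of Laurent series $\sum f_n\zeta^n$ with norm $\sum2^{|n|}|f_n|$, and let $\Pi$ be the projection onto negative powers. Since $q=1+O(w^2)$ and $w_0$ is small, the right-hand side of
\[
\psi=\Pi\log q\bigl(w_0\,e^{\psi+\psi^*}\bigr)
\]
is a contraction of the unit ball. Iteration gives a solution $\psi=O(|z_1|^2+|z_2|^2)$, real analytic in $(z_1,z_2)$. Put $W=w_0e^{\psi+\psi^*}$ and $\lambda=\zeta e^{\psi^*-\psi}$. In rank one put $\chi=\Pi(\frac12W+W^2c(W))$ and
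\[
\mu_2=\tfrac12W+i\operatorname{Im}z_2-\chi+\chi^*,\qquad\mu_1=\lambda(W-\mu_2).
\]
In rank zero put $\chi=\Pi\,c(W)$ and
\[
\mu_1=(z_1+\zeta\bar z_2)\,e^{\psi^*+\chi-\chi^*},\qquad
\mu_2=(z_2-\zeta\bar z_1)\,e^{\psi^*-\chi+\chi^*}.
\]

\begin{proposition}
The image under $\Phi$ of the annulus $\zeta\mapsto(\lambda,\mu_1,\mu_2)$ lies in a real twistor line, and this makes $(z_1,z_2)$ into coordinates on $M$ near $p$. The null cone is the unique quadric cone containing the three planes
\[
\frac{\del\lambda}{\del\zeta}\,\diff\mu_j=\frac{\del\mu_j}{\del\zeta}\,\diff\lambda\quad(j=1,2),\qquad\zeta=1,\,i,\,-1,
\]
where $\diff$ is taken at fixed $\zeta$.
\end{proposition}

\begin{proof}
In both ranks $w=W$ on the annulus, and the formulae give
\[
\lambda^*=-1/\lambda,\qquad\mu_1^*=-\mu_2/\lambda,\qquad\mu_2^*=\mu_1/\lambda .
\]
So the annulus is $\gamma_0$-invariant and its image is $\sigma$-invariant. On the annulus,
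\[
\Phi^*\lambda=\zeta\exp\bigl(\psi^*+(1-\Pi)\log q(W)\bigr),\qquad\Phi^*\eta=\zeta w_0\,e^{2\psi^*}.
\]
Neither contains negative powers of $\zeta$. By the choice of $\chi$ the same holds for $\Phi^*\mu_2$ and, in rank zero, for $\Phi^*\mu_1$. In rank one it then holds for $\Phi^*\mu_1=\Phi^*(\eta-\lambda\mu_2)$ too. The image therefore extends to a holomorphic disc near $\Delta$, which joins its image under $\gamma$ to form a real line. These lines agree with \eqref{flat} to first order, so $(z_1,z_2)$ are coordinates.

Since $\Phi$ is a biholomorphism, each displayed plane consists of the sections of the normal bundle which vanish at the given value of $\zeta$. The three planes are null and meet pairwise only at the origin. They define three skew lines in $\P^3$, and these lie on a unique quadric.
\end{proof}

\begin{thebibliography}{AHS78}

\bibitem[AHS78]{AHS} M.~F. Atiyah, N.~J. Hitchin and I.~M. Singer. Self-duality in four-dimensional Riemannian geometry. \emph{Proc. Roy. Soc. London Ser. A} 362 (1978), 425--461.

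\bibitem[BC19]{BC} A.~W. Bor\'owka and D.~M.~J. Calderbank. Projective geometry and the quaternionic Feix--Kaledin construction. \emph{Trans. Amer. Math. Soc.} 372 (2019). arXiv:1512.07625.

\bibitem[Bor14]{Bor} A.~W. Bor\'owka. Twistor construction of asymptotically hyperbolic Einstein--Weyl spaces. \emph{Differential Geom. Appl.} 35 (2014).

\bibitem[Cal14]{Cal} D.~M.~J. Calderbank. Integrable background geometries. \emph{SIGMA} 10 (2014), 034.

\bibitem[CP00]{CP1} D.~M.~J. Calderbank and H.~Pedersen. Selfdual spaces with complex structures, Einstein--Weyl geometry and geodesics. \emph{Ann. Inst. Fourier} 50 (2000), 921--963.

\bibitem[CP02]{CP2} D.~M.~J. Calderbank and H.~Pedersen. Selfdual Einstein metrics with torus symmetry. \emph{J. Differential Geom.} 60 (2002), 485--521.

\bibitem[DF06]{DF} S.~Donaldson and J.~Fine. Toric anti-self-dual 4-manifolds via complex geometry. \emph{Math. Ann.} 336 (2006). arXiv:math/0602423.

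\bibitem[Fin08]{Fin} J.~Fine. Toric anti-self-dual Einstein metrics via complex geometry. \emph{Math. Ann.} 340 (2008). arXiv:math/0609487.

\bibitem[Fra12]{Fra} C.~Frances. Local dynamics of conformal vector fields. \emph{Geom. Dedicata} 158 (2012). arXiv:0909.0044.

\bibitem[Fuj00]{Fuj} A.~Fujiki. Compact self-dual manifolds with torus actions. \emph{J. Differential Geom.} 55 (2000), 229--324.

\bibitem[Joy95]{Joy} D.~D. Joyce. Explicit construction of self-dual 4-manifolds. \emph{Duke Math. J.} 77 (1995), 519--552.

\bibitem[Kod62]{Kod} K.~Kodaira. A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds. \emph{Ann. of Math.} 75 (1962), 146--162.

\bibitem[Lor06]{Lor} F.~Loray. A preparation theorem for codimension-one foliations. \emph{Ann. of Math.} 163 (2006). arXiv:math/0402411.

\bibitem[Pen76]{Pen} R.~Penrose. Nonlinear gravitons and curved twistor theory. \emph{Gen. Relativity Gravitation} 7 (1976), 31--52.

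\bibitem[Pom75]{Pom} Ch.~Pommerenke. \emph{Univalent functions}. Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem[Wri11]{Wri} D.~Wright. Compact anti-self-dual orbifolds with torus actions. \emph{Selecta Math.} 17 (2011). arXiv:0805.2361.

\end{thebibliography}

\end{document}
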